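# Coupling Techniques for Local Asymptotic Mixed Normality and Their Application to Non-Markovian Itô Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Itô equations whose coefficients depend on the whole past of the solution, observed through a growing number of linear functionals on a fixed interval. Under a Hölder condition on the diffusion coefficient and a locality condition on the functionals, the model is asymptotically obtained from a mixed normal experiment by discarding data. The information of that experiment is the Gaussian Fisher information evaluated along the realized volatility path. This yields a general efficiency bound, and a necessary and sufficient condition for the model itself to be locally asymptotically mixed normal with this information. The Hölder threshold, which is $1/2$ for the supremum norm, is sharp. As applications, we prove local asymptotic mixed normality for stochastic Volterra equations of every Hurst index, for delay equations, and for partially observed integrated diffusions of any order. The proofs use neither transition densities nor Malliavin calculus.

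## 1 Introduction

Asymptotic lower bounds for estimation are usually derived from a local expansion of the likelihood ratio. Hájek [12, 13] obtained the convolution and minimax theorems from local asymptotic normality. For a diffusion parameter on a fixed time interval the information is random, and the appropriate notion is *local asymptotic mixed normality* (LAMN). The corresponding theorems are due to Jeganathan [16, 17].

Gobet [11] proved the LAMN property for elliptic diffusions on a regular grid, using Malliavin calculus and Gaussian bounds for the transition density. Gloter and Gobet [8] treated the integral of a scalar diffusion, and Ogihara [24] treated nonsynchronous sampling. Fukasawa and Ogihara [7] replaced the density bounds by an $L^2$ regularity condition. They thereby reached a class of degenerate diffusions, completely or partially observed, under algebraic conditions on the diffusion coefficient. Related results are in [3, 9, 25].

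These proofs rest on a finite-dimensional Markov state. If part of the state is hidden, one reveals it at sparse times and shows that little information has been added. For an equation with memory this is impossible: the state is the past path, whose quadratic variation determines the parameter exactly. A basic example is the stochastic Volterra equation
$$Z_t=z_0+\int_0^t(t-s)^{H-1/2}\{b(Z_s,\theta)ds+a(Z_s,\theta)^{1/2}dW_s\}.\tag{1.1}$$
It is a diffusion for $H=1/2$, an integrated process for $H=3/2$, and a model of rough volatility for $H<1/2$. Likelihood methods for Volterra and delay equations have been developed for drift parameters [1, 2, 10]. We know of no LAMN result for a parameter in a path-dependent diffusion coefficient.

We prove four results.

1. For general path-dependent coefficients and any local linear observation scheme, estimators obey the efficiency bound computed as if the volatility path were deterministic (Theorem 2.1).
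2. The model has the LAMN property with this information if and only if the score and the information can be recovered from the data (Theorem 2.2).
3. This criterion holds for smooth delay equations under irregular, nonsynchronous or partial observations (Theorem 2.3), and for (1.1) with every $H>0$ (Theorem 2.4). In particular, the algebraic conditions in the partial observation theorem of [7] are unnecessary, and the information has a closed form (Corollary 2.1).
4. Below our Hölder threshold even the usual rate is wrong (Theorem 2.5). Above it, the criterion can fail for a smooth coefficient (Example 2.2).

The method is a coupling. On each short time block we split the driving martingale into an exactly Gaussian part and a small remainder. We put the change of parameter into the Gaussian part, and transform that part by an anticipating linear map which keeps its observed coordinates fixed. This moves the path slightly and hence disturbs the remainder. An adapted drift, whose Girsanov cost tends to zero, hides the disturbance from the data.

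Several ingredients are borrowed. Blocks with a few added observations come from [7, 8]. Controlling a solution and paying for the control by Girsanov's theorem is the strategy of Kulik and Scheutzow [20], who proved weak uniqueness for delay equations above the exponent $1/2$; see [14] for Volterra equations. Our control is a regularized Khmaladze transform [19]. For a single terminal value it is essentially the drift used by Eldan, Mikulincer and Zhai [5]. The smoothing argument is in the spirit of [4, 6], and the treatment of information loss follows Le Cam and Yang [22].

Section 2 states the results. Section 3 constructs the coupling and proves Theorem 2.1. The remaining proofs are in the appendices.

## 2 Main results

### 2.1 An efficiency bound for general Itô equations

Fix $\alpha\in(0,1/2)$. Let $\mathcal X$ be the closure of the smooth paths $x:[0,1]\to\mathbb R^d$ with $x_0=0$ in the norm $\|x\|_\alpha=\sup_{s\ne t}|x_t-x_s|/|t-s|^\alpha$. For matrices, $|\cdot|$ is the operator norm. Let $\Theta\subset\mathbb R^k$ be open and convex. We consider
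$$dX_t=b(t,X,\theta)dt+a(t,X,\theta)^{1/2}dW_t,\qquad X_0=0,\tag{2.1}$$
where $a(t,x,\theta)$ is symmetric, and $a$ and $b$ depend on $x\in\mathcal X$ only through its restriction to $[0,t]$.

**Assumption (A1).** The coefficient $a$ is differentiable in $\theta$. There are $L\ge1$ and $\epsilon_0\in(0,1]$ such that $L^{-1}I\le a\le LI$, $|b|+|\partial_\theta a|\le L$, and each $\varphi\in\{a,\partial_\theta a,b\}$ satisfies
$$|\varphi(t,x,\theta)-\varphi(t',x',\theta')|\le L\{(1+\|x\|_\alpha)|t-t'|^{\epsilon_0}+\|x-x'\|_\alpha^{\epsilon_0}+|\theta-\theta'|^{\epsilon_0}\}.$$

**Assumption (A2).** There is $\beta\in(0,1]$ with $\beta(1-\alpha)>1/2$ such that $|a(t,x,\theta)-a(t,x',\theta)|\le L\|x-x'\|_\alpha^\beta$.

If $a$ is Hölder continuous of order $\beta>1/2$ in the supremum norm, then (A2) holds for small $\alpha$. Lemma 3.2 shows that (2.1) has a weak solution, unique in law.

Let $\mathcal H=L^2([0,1];\mathbb R^d)$, with norm $\|\cdot\|$. For a subspace $V$ with orthonormal basis $e_1,\dots,e_N$, let $\Pi_V$ be the orthogonal projection onto $V$, and put
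$$F_V(X)=\Big(\int_0^1e_i\cdot dX\Big)_{i=1}^N.$$
An *observation scheme* is a sequence of subspaces $V_n$ with $N=\dim V_n\to\infty$. The data are $F_n=F_{V_n}(X)$, with law $P_{\theta,n}$. For instance, observing $y\cdot X_t$ means $y1_{[0,t]}\in V_n$, and observing $y\cdot\int_0^tX_sds$ means $y(t-\cdot)_+\in V_n$.

**Assumption (B1).** There are $\gamma\in(0,1)$ and partitions $0=s_0<\dots<s_m=1$, depending on $n$, with mesh at most $N^{-\gamma}$ and $m\le N^{1-\gamma}$, having the following property. For every $K>0$ there are subspaces $U_j\subset L^2([s_j,s_{j+1}];\mathbb R^d)$ such that, for large $n$,
$$\sum_j\dim U_j\le N+o(N),\qquad \operatorname{dist}\Big(f,\bigoplus_jU_j\Big)\le N^{-K}\|f\|\quad(f\in V_n).$$

Thus cutting the observations into blocks should create only $o(N)$ new ones.

Let $U$ be a finite-dimensional subspace. Let $a,c,c'$ be bounded symmetric matrix functions on $[0,1]$, acting on $\mathcal H$ by multiplication, with $a$ uniformly positive definite. Let $T_U(a)$ be the inverse of $\Pi_Ua\Pi_U$ on $U$, extended by zero. Put
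$$\Phi_U(a,c)=T_U(a)\,c\,T_U(a),\qquad \mathcal I_U(a;c,c')=\tfrac12\operatorname{tr}(\Phi_U(a,c)c').$$
When the diffusion matrix $a$ is deterministic and there is no drift, $\mathcal I_U$ is the Fisher information of the Gaussian vector $F_U$ in the directions $c,c'$.

**Assumption (B2).** For all continuous $a,c,c'$ as above, $N^{-1}\mathcal I_{V_n}(a;c,c')$ has a limit $\mathcal I(a;c,c')$.

These functionals are locally Lipschitz uniformly in $n$, by (3.9) below. Hence (B2) always holds along a subsequence.

Fix $\theta_0\in\Theta$ and let $X$ solve (2.1) at $\theta_0$. Put $a^0_t=a(t,X,\theta_0)$, $\dot a_t=\partial_\theta a(t,X,\theta_0)$, and
$$\Gamma=\big(\mathcal I(a^0;\dot a^i,\dot a^l)\big)_{i,l=1}^k.$$
We write $\mathcal N$ for a standard normal vector in $\mathbb R^k$ independent of $X$.

**Assumption (P).** $\Gamma$ is almost surely positive definite.

**Theorem 2.1.** *Assume (A1), (A2), (B1) and (B2). On an extension of the probability space of $X$ there are random vectors $S_n$ and positive random variables $\Lambda_n(h)$, $h\in\mathbb R^k$, with $\Lambda_n(0)=1$, $E\Lambda_n(h)=1$ and $\sup_nE\Lambda_n(h)^2<\infty$, such that*
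$$\log\Lambda_n(h)=h\cdot S_n-\tfrac12h^\top\Gamma h+o_P(1),\qquad (S_n,X)\overset d\to(\Gamma^{1/2}\mathcal N,X),\tag{2.2}$$
$$\sup_A\big|P_{\theta_0+h/\sqrt N,n}(A)-E[\Lambda_n(h)1_A(F_n)]\big|\to0.\tag{2.3}$$
*If (P) also holds, then for all estimators $\hat\theta_n$ and every bounded bowl-shaped loss function $w$,*
$$\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|h|\le R}E_{\theta_0+h/\sqrt N}\,w\big(\sqrt N(\hat\theta_n-\theta_0)-h\big)\ge E\,w(\Gamma^{-1/2}\mathcal N).\tag{2.4}$$

No differentiability in the path is required. The theorem covers, for example, coefficients depending on a running maximum.

### 2.2 The LAMN property via observability

**Definition 2.1.** The model has the LAMN property at $\theta_0$, with rate $\sqrt N$ and information $\Gamma$, if (P) holds and there are statistics $(\hat S_n,\hat\Gamma_n)$ such that, under $P_{\theta_0,n}$ and for every $h$,
$$\log\frac{dP_{\theta_0+h/\sqrt N,n}}{dP_{\theta_0,n}}=h\cdot\hat S_n-\tfrac12h^\top\hat\Gamma_nh+o_P(1),\qquad(\hat S_n,\hat\Gamma_n)\overset d\to(\Gamma^{1/2}\mathcal N,\Gamma).$$

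Call a sequence $\xi_n$ *observable* if $\xi_n-\phi_n(F_n)\to0$ in probability under $\theta_0$ for some measurable functions $\phi_n$. Let $\ell_n(t)=N^{-1}\sum_i|e_i(t)|^2$, where $(e_i)$ is an orthonormal basis of $V_n$. This is a probability density on $[0,1]$.

**Assumption (C1).** The process $(a^0,\dot a)$ is observable in the supremum norm.

**Assumption (C2).** For all deterministic matrix functions $\psi_n$ with $|\psi_n|\le\ell_n$, the sequence $\sqrt N\int_0^1\operatorname{tr}(\psi_n(t)a^0_t)dt$ is observable.

**Theorem 2.2.** *Assume (A1), (A2), (B1), (B2) and (P). The model has the LAMN property with rate $\sqrt N$ and information $\Gamma$ if and only if $S_n$ and $\Gamma$ are observable. They are observable under (C1) and (C2).*

### 2.3 The LAMN property for delay equations and partial observations

**Assumption (D1).** There is a finite measure $\nu$ on $[0,1]$ such that the derivative of $x\mapsto a(t,x,\theta_0)$ in the direction $y$ equals
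$$\int_{[0,t]}\nabla a(t,u,x)\,y_{t-u}\,\nu(du).$$
Here $\nabla a$ is bounded and measurable, and $|\nabla a(t,u,x)-\nabla a(t,u,x')|\le L\|x-x'\|_\infty^{\epsilon_0}$.

This allows smooth dependence on the current value, on finitely many delayed values, on moving averages, and on iterated integrals of the path.

**Assumption (D2).** Uniformly over intervals $J$ of length $1/N$, we have $\int_J\ell_n\le N^{-1+o(1)}$. Uniformly over absolutely continuous $f$ with $f(1)=0$, we have $\operatorname{dist}(f,V_n)\le N^{-1+o(1)}\|f'\|$.

**Theorem 2.3.** *Under (A1), (A2), (B1), (B2), (D1), (D2) and (P), the model has the LAMN property with rate $\sqrt N$ and information $\Gamma$.*

**Example 2.1.** Let $X^{(0)}=X$ and $X^{(r+1)}_t=\int_0^tX^{(r)}_sds$. Suppose that we observe $N$ linearly independent functionals $y_i\cdot X^{(r_i)}_{t_i}$ with $r_i\le R$, where $R$ is fixed. Then (B1) holds for arbitrary deterministic times $t_i$. Assumption (D2) holds under two further conditions:

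- each interval of length $1/N$ contains $N^{o(1)}$ of the $t_i$;
- for each vector $y$ in some basis of $\mathbb R^d$, one of the processes $y\cdot X^{(r)}$ is observed throughout $[0,1]$ with gaps at most $N^{-1+o(1)}$.

On a regular grid the information is explicit. Let $Q_0,\dots,Q_R$ be matrices with $d$ columns and full row rank, some possibly absent. Let $\mathsf Q(\omega)$ be the matrix obtained by stacking the $(\mathrm i\omega)^{-r-1}Q_r$. For a symmetric matrix $c$, put
$$f_c(\lambda)=\sum_{j\in\mathbb Z}\mathsf Q(\lambda+2\pi j)\,c\,\mathsf Q(\lambda+2\pi j)^*,\qquad 0<\lambda<2\pi.$$

**Corollary 2.1.** *Assume (A1), (A2), (D1) and $\bigcap_r\operatorname{Ker}Q_r=\{0\}$. Suppose that $Q_rX^{(r)}_{i/n}$ is observed for $0\le r\le R$ and $1\le i\le n$. Then the LAMN property holds with rate $\sqrt n$ and information*
$$\Big(\frac1{4\pi}\int_0^1\!\!\int_0^{2\pi}\operatorname{tr}\big(f_{a^0_t}^{-1}f_{\dot a^i_t}f_{a^0_t}^{-1}f_{\dot a^l_t}\big)(\lambda)\,d\lambda\,dt\Big)_{i,l=1}^k,\tag{2.5}$$
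*provided that this matrix is almost surely positive definite.*

**Remark 2.1.** If only one of the $Q_r$ is present and it equals $I$, then (2.5) is the information of [11]. If $Q_0=Q_1=I$, it is twice as large, as found in [7]. The partial observation model of [7, Theorem 2.5] is the case $R=1$. The kernel inclusions in their (C2′), the commutation relation in their (C4), and their convergence hypothesis (C5) are not needed here.

We state our results for bounded coefficients, the case to which [7] reduces by localization. A nonlinear drift in an observed smooth component, allowed in [7, Theorem 2.4], does not give a linear observation and is not covered.

### 2.4 The LAMN property for stochastic Volterra equations

We now observe $(Z_{i/n})_{i=1}^n$, where $Z$ is the $\mathbb R^d$-valued solution of (1.1) and $H>0$ is known.

**Assumption (E).** The functions $a,\partial_\theta a,b$ are bounded and Hölder continuous in $(z,\theta)$. The matrix $a$ is uniformly positive definite, and $a,b$ are Lipschitz in $z$ uniformly in $\theta$.

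**Theorem 2.4.** *Assume (E). For every $H>0$, the LAMN property holds with rate $\sqrt n$ and information*
$$\Big(\frac12\int_0^1\operatorname{tr}\big(a^{-1}\partial_{\theta_i}a\;a^{-1}\partial_{\theta_l}a\big)(Z_t,\theta_0)\,dt\Big)_{i,l=1}^k,\tag{2.6}$$
*provided that this matrix is almost surely positive definite.*

Neither the rate nor the formula involves $H$. The cases $H=1/2$ and $H=3/2$ correspond to the results of [11] and [8].

### 2.5 Sharpness of the assumptions

**Theorem 2.5.** *Let $\beta\in(0,1]$ and $\varpi:=\beta(1-\alpha)<1/2$. There is a scalar model, observed at the times $i/n$, which satisfies (A1) and the inequality in (A2), and for which*
$$\sup_A|P_{\theta_0+n^{-q},n}(A)-P_{\theta_0,n}(A)|\to1\qquad\text{whenever }\tfrac12\le q<\tfrac1{4\varpi}.$$
*In particular, the conclusion of Theorem 2.1 fails.*

We do not treat the boundary case $\beta(1-\alpha)=1/2$. The next example shows that the criterion in Theorem 2.2 is not automatic.

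**Example 2.2.** Let $d=k=1$, $b=0$ and $a(t,x,\theta)=\theta+(t-1/2)_+(2+\sin x_{1/2})$, with $\Theta=(1/2,2)$. Observe $X_{i/n}$ with $n$ odd. Theorem 2.1 applies, but the model is not LAMN with information $\Gamma$. The unobserved value $X_{1/2}$ acts as a nuisance parameter on the scale $n^{-1/2}$.

## 3 The coupling and the likelihood ratio

Constants $C,c>0$ may depend on $h$ but not on $n$. For deterministic $f\in\mathcal H$, each integral $\int f\cdot dY$ below is a limit in probability of integrals of step functions. It is therefore unchanged by an equivalent change of measure, and two such integrals agree on any event where the integrators agree.

### 3.1 A control which hides a martingale from the data

Let $U\subset\mathcal H$ have dimension $p$. Let $g$ be the $p\times d$ matrix function whose rows form an orthonormal basis of $U$. For $\lambda>0$, put $G_t=\lambda^2I_p+\int_t^1g_sg_s^\top ds$.

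**Lemma 3.1.** *Let $W$ be a Brownian motion and $\Xi$ a predictable $d\times d$ matrix process with $|\Xi|\le\eta$. Define*
$$v_t=g_t^\top\int_0^tG_s^{-1}g_s\Xi_sdW_s,\qquad D_t=\int_0^t\Xi_sdW_s-\int_0^tv_sds.$$
*Then, for $f\in\mathcal H$ and $q\ge2$,*
$$E\int_0^1|v_t|^2dt\le\eta^2p\log(1+\lambda^{-2}),\tag{3.1}$$
$$\Big\|\int_0^1f\cdot dD\Big\|_{L^q}\le C_q\,\eta\,\big(\operatorname{dist}(f,U)+\lambda\|f\|\big).\tag{3.2}$$
*Suppose that $U$ contains the step functions of a partition with mesh at most $\delta$, and that $\lambda^2\le\delta$. Then every continuous process $D$ with $D_0=0$ which satisfies (3.2) for all $q$ also satisfies*
$$E\|D\|_\alpha\le C_\epsilon\,\eta\,\delta^{1/2-\alpha-\epsilon}\qquad(0<\epsilon<1/2-\alpha).\tag{3.3}$$

*Proof.* By Itô's isometry and $\int_s^1gg^\top\le G_s$, the left side of (3.1) is at most
$$\eta^2\int_0^1\operatorname{tr}(G_s^{-1}g_sg_s^\top)ds=\eta^2\log\frac{\det G_0}{\det G_1}.$$
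This proves (3.1).

Put $y_s=G_s^{-1}\int_s^1g_tf_tdt$. The stochastic Fubini theorem gives
$$\int_0^1f\cdot dD=\int_0^1(f_s-g_s^\top y_s)^\top\Xi_sdW_s.$$
The function
$$\chi(s)=\int_s^1|f|^2-y_s^\top G_sy_s=\min_{y\in\mathbb R^p}\Big\{\int_s^1|f-g^\top y|^2+\lambda^2|y|^2\Big\}$$
satisfies $\chi(1)=0$ and $\chi'(s)=-|f_s-g_s^\top y_s|^2$. Hence
$$\int_0^1|f_s-g_s^\top y_s|^2ds=\chi(0)\le\operatorname{dist}(f,U)^2+\lambda^2\|f\|^2,$$
and the Burkholder–Davis–Gundy inequality gives (3.2).

Applying (3.2) to indicators of intervals yields
$$\|D_t-D_s\|_{L^q}\le C_q\eta\min(|t-s|,\delta)^{1/2}\le C_q\eta\,\delta^{1/2-\alpha-\epsilon}|t-s|^{\alpha+\epsilon}.$$
Kolmogorov's criterion gives (3.3). ∎

We use Girsanov's theorem in the following form.

**(G)** Let $w$ be predictable and $\varrho>0$. There are an equivalent measure $Q$, at total variation distance at most $\sqrt\varrho$, and a $Q$-Brownian motion $\tilde W$ which equals $W+\int_0^\cdot w\,dt$ on $\{\int_0^1|w|^2<\varrho\}$.

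To obtain (G), stop $w$ when its energy reaches $\varrho$ and apply Pinsker's inequality.

### 3.2 Euler approximation and smoothing

Let $\sigma=a^{1/2}$. For a partition $\pi$ with mesh $|\pi|$, let $[t]$ be its last point not exceeding $t$. The Euler scheme $X^{\theta,\pi}$ solves (2.1) with the coefficients evaluated at $[t]$.

Let $\zeta$ denote an independent standard normal vector. Write $d_\tau(F,F')$ for the total variation distance between the laws of $F+\tau\zeta$ and $F'+\tau\zeta$. For vectors on the same probability space, $d_\tau(F,F')\le E|F-F'|/\tau$.

**Lemma 3.2.** *Assume (A1) and (A2). The following hold with constants independent of $\theta$ and of the $N$-dimensional subspace $V$.*

*(a) If $X$ solves (2.1), $s\in(0,1)$, $|y|\le s$, $\tau\ge s^2$ and $|\pi|\le s^{2/\epsilon_0}$, then*
$$d_\tau\big(F_V(X)+y,\;F_V(X^{\theta,\pi})\big)\le CNs^c.$$

*(b) For $\tau\in(0,1)$, we have $d_0(F_V(X),F_V(X)+\tau\zeta)\le CN\tau^c$.*

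*(c) A weak solution exists and is unique in law. If $\theta_n\to\theta$ and $|\pi_n|\to0$, then $X^{\theta_n,\pi_n}$ converges to it in law in $\mathcal X$.*

*Proof.* (a) We omit $\theta$. Put $\phi_t=\int_0^t\sum_iy_ie_i$, so that $F_V(\phi)=y$ and $\|\phi\|_\alpha\le\|\phi'\|\le s$. Since $\beta(1-\alpha)>1/2$, we can choose $\mu$ with
$$\frac{1-\beta}{1/2-\alpha}<\mu<2\beta.$$
Let $U$ be spanned by $V$ and the step functions of a uniform partition with $\lceil s^{-\mu}\rceil$ intervals. Take $\lambda=s^3$ and $\eta=C_0s^\beta$, with $C_0$ a large constant.

Define $Y=X+\phi+D$, where $D$ comes from Lemma 3.1 and
$$\Xi_t=\sigma([t],Y)-\sigma(t,X)$$
if this matrix has norm at most $\eta$, while $\Xi_t=0$ otherwise. This is an explicit recursion over the intervals of $\pi$.

By (3.3), $E\|D\|_\alpha\le Cs^{1+c}$. Also $E\|X\|_\alpha\le C$. So the event
$$\Omega'=\{\|D\|_\alpha\le s,\ \|X\|_\alpha\le1/s\}$$
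has probability at least $1-Cs^c$. On $\Omega'$ we have $|\sigma([t],Y)-\sigma(t,X)|\le C(s^\beta+s)\le\eta$, so no truncation occurs. Thus, on $\Omega'$,
$$dY=b([t],Y)dt+\sigma([t],Y)(dW+w\,dt),\qquad w=\sigma([t],Y)^{-1}\{b(t,X)-b([t],Y)+\phi'-v\}.$$
By (3.1),
$$E\Big[1_{\Omega'}\int_0^1|w|^2\Big]\le C\{s^{2\epsilon_0}+s^{2\beta}(N+s^{-\mu})\log(2/s)\}\le CNs^{c}.$$
Apply (G) with $\varrho=s^{c/2}$. Outside an event of probability $CNs^{c/2}$, $Y$ equals the Euler scheme driven by $\tilde W$.

Finally, $F_V(Y)-F_V(X)-y=F_V(D)$. Since $V\subset U$, (3.2) gives $E|F_V(D)|\le C\sqrt N s^3$. Dividing by $\tau\ge s^2$ completes the proof of (a).

(b) Apply (a) twice with $s=\sqrt\tau$. This gives $d_\tau(F_V(X)+y,F_V(X))\le CN\tau^{c/2}$ for $|y|\le\sqrt\tau$. Average over $y=\tau\zeta'$, where $\zeta'$ is a copy of $\zeta$, and use $P(\tau|\zeta'|>\sqrt\tau)\le N\tau$. After decreasing $c$, we obtain
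$$d_0\big(F_V(X)+\sqrt2\,\tau\zeta,\;F_V(X)+\tau\zeta\big)\le CN\tau^c.$$
Sum this along $2^{-j/2}\tau$, $j\ge1$. The laws form a Cauchy sequence in total variation, and their weak limit is the law of $F_V(X)$. This proves (b).

(c) The coefficients are bounded, so the Euler schemes are tight in $\mathcal X$. By continuity of the coefficients, every limit solves the martingale problem for (2.1). Letting $s\to0$ in (a), with $y=0$, shows that all solutions give the same law to $F_V(X)$ for every $V$. ∎

### 3.3 The coupling

Assume (A1), (A2) and (B1), and let $n$ be large. Choose $\epsilon>0$ such that
$$\beta(1-\alpha-3\epsilon)>\tfrac12+3\epsilon,\qquad6\epsilon<\gamma\epsilon_0.\tag{3.4}$$
Fix $K\ge1$, to be specified in Section 3.4, and put
$$\tau=N^{-K},\quad\lambda=N^{-K-1},\quad\kappa=N^{-\epsilon},\quad\delta=N^{-1+\epsilon},\quad\eta=N^{-1/2-2\epsilon}.$$
Take the spaces $U_j$ from (B1) with exponent $K+1$. Enlarge them by the step functions of a refinement of $(s_j)$ with mesh at most $\delta$ and $o(N)$ intervals. Then $U=\bigoplus_jU_j$ has dimension $p=N+o(N)$. Write $I_j=[s_j,s_{j+1})$.

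Let $M$ be the martingale part of $X$, with filtration $(\mathcal F_t)$. Set
$$A_j=a^0_{s_j}-2\kappa I,\qquad C_j=A_j^{1/2}.$$
For $t\in I_j$, put $\tilde C_t=C_j1_{\{a_t^0-A_j\ge\kappa I\}}$ and $\rho_t=(a^0_t-\tilde C_t^2)^{1/2}$. The bracket of $M$ has density $\tilde C_t^2+\rho_t^2$. By the representation theorem [15, Theorem II.7.1′], an extension of the space carries a $2d$-dimensional $(\mathcal F_t)$-Brownian motion $(B,W)$ such that
$$dM_t=\tilde C_tdB_t+\rho_tdW_t.$$
From now on $W$ denotes this process, and $B(f)=\int f\cdot dB$.

On $\Omega_n^0=\{1+\|X\|_\alpha\le N^\epsilon\}$, (A1) and (3.4) give, for $t\in I_j$,
$$|a^0_t-a^0_{s_j}|+|\dot a_t-\dot a_{s_j}|\le CN^{-5\epsilon},\qquad\tilde C_t=C_j,\qquad\kappa I\le\rho_t^2\le3\kappa I.\tag{3.5}$$

Fix $h$ and put
$$\theta_n=\theta_0+h/\sqrt N,\qquad A_j'=A_j+N^{-1/2}h\cdot\dot a_{s_j},\qquad C'_j=(A_j')^{1/2}.$$
Let $\xi_j$ be the vector of the $B(C_jf)$, where $f$ runs through an orthonormal basis of $U_j$. Given $\mathcal F_{s_j}$, it is centered Gaussian, and its covariance $\Sigma_j$ is the compression of $A_j$ to $U_j$. Let $\Sigma_j'$ be the compression of $A_j'$. Define
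$$\Lambda_n(h)=\prod_j\Lambda_{n,j},\qquad\Lambda_{n,j}=\frac{dN(0,\Sigma_j')}{dN(0,\Sigma_j)}(\xi_j),\qquad\tilde P=\Lambda_n(h)\cdot P.$$
The matrix $R_j=\Sigma_j^{-1/2}(\Sigma_j'-\Sigma_j)\Sigma_j^{-1/2}$ has norm at most $CN^{-1/2}$. Moreover,
$$E[\Lambda_{n,j}\mid\mathcal F_{s_j}]=1,\qquad E[\Lambda_{n,j}^2\mid\mathcal F_{s_j}]=\det(I-R_j^2)^{-1/2}\le e^{C\dim U_j/N}.$$
Hence $E\Lambda_n(h)=1$ and $E\Lambda_n(h)^2\le C$.

**Proposition 3.1.** *The distance $d_\tau$ between $P_{\theta_n,n}$ and the $\tilde P$-law of $F_n$ tends to zero. The $\tilde P$-law of $X$ converges weakly to its $P$-law.*

*Proof.* **Step 1: the Gaussian part.** In $L^2(I_j;\mathbb R^d)$, let $\Pi_j$ and $\Pi_j'$ be the orthogonal projections onto $C_jU_j$ and $C_j'U_j$. Since $\Pi_j=C_jT_{U_j}(A_j)C_j$, and similarly for $\Pi_j'$, we have $\|\Pi_j-\Pi_j'\|_{\rm op}\le CN^{-1/2}$. By [18, §§I.4.6, I.6.8],
$$O_j=\{\Pi_j\Pi_j'+(1-\Pi_j)(1-\Pi_j')\}\{1-(\Pi_j-\Pi_j')^2\}^{-1/2}$$
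is an orthogonal operator mapping $C_j'U_j$ onto $C_jU_j$. Put
$$\Psi_j=C_j(C_j')^{-1}\Pi_j'+O_j(1-\Pi_j').$$
This operator is $\mathcal F_{s_j}$-measurable, and $\Psi_j-1$ has finite rank and norm at most $CN^{-1/2}$. We may therefore define a continuous process $B'$ by $B'(f)=B(\Psi_jf)$ for $f$ supported in $I_j$.

Condition on $\mathcal F_{s_j}$ and change the measure by $\Lambda_{n,j}$. This changes only the law of the restriction of $B$ to $C_jU_j$. For $f\in U_j$, the variable $B'(C_j'f)=B(C_jf)$ now has variance $\|C_j'f\|^2$. On the orthogonal complement of $C_j'U_j$, we have $B'=B\circ O_j$, which is standard and independent of these variables. Thus

> $(*)$ under $\Lambda_{n,j}\cdot P(\cdot\mid\mathcal F_{s_j})$, the increments of $B'$ on $I_j$ form a standard Brownian motion.

Define $\Delta$ by $\Delta_0=0$ and $d\Delta=C_j'dB'-C_jdB$ on $I_j$. Then
$$\int f\cdot d\Delta=\sum_jB\big((\Psi_jC_j'-C_j)(f1_{I_j})\big).$$
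The operator $\Psi_jC_j'-C_j$ vanishes on $U_j$ and has norm at most $CN^{-1/2}$. The sum is an Itô integral under $P$. By the Burkholder–Davis–Gundy inequality and $E\Lambda_n(h)^2\le C$,
$$\Big\|\int f\cdot d\Delta\Big\|_{L^q(\tilde P)}\le C_qN^{-1/2}\operatorname{dist}(f,U).\tag{3.6}$$

**Step 2: the remainder.** For $t\in I_j$, let $\mathcal G_t=\mathcal F_t\vee\sigma(B_s:s\le s_{j+1})$. Then $B'$ and $\Delta$ are $(\mathcal G_t)$-adapted.

Under $P$, the increments of $W$ after $t$ are independent of $\mathcal F_t$ and of the increments of $B$ after $t$, jointly. Hence $W$ is a $(\mathcal G_t)$-Brownian motion. The density process of $\tilde P$ in this filtration equals $\prod_{l\le j}\Lambda_{n,l}$ on $I_j$. It is piecewise constant, so $W$ is also a $(\mathcal G_t)$-Brownian motion under $\tilde P$.

Choose a partition $\pi$ containing the $s_j$, with $|\pi|\le N^{-2/\epsilon_0}$. By Lemma 3.2(a), we can take it so fine that the data of $X^{\theta_n,\pi}$ are at $d_\tau$-distance $o(1)$ from $P_{\theta_n,n}$.

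We define $Y=X+\Delta+D$ recursively over $\pi$. For $t\in I_j$, put
$$\rho_t'=\big(a([t],Y,\theta_n)-A_j'\big)^{1/2}$$
if the matrix in parentheses is at least $\kappa I/2$, and $\rho'_t=I$ otherwise. The processes $D$ and $v$ are those of Lemma 3.1, applied in the filtration $(\mathcal G_t)$ with
$$\Xi_t=(\rho'_t-\rho_t)1_{\{|\rho'_t-\rho_t|\le\eta\}}.$$

By (3.2), (3.3) and (3.6), $\tilde E\|Y-X\|_\alpha\le CN^{-1+\alpha+2\epsilon}$. Hence
$$\Omega_n=\Omega_n^0\cap\{\|Y-X\|_\alpha\le N^{-1+\alpha+3\epsilon}\}$$
satisfies $\tilde P(\Omega_n)\to1$. On this event,
$$a([t],Y,\theta_n)-A_j'-\rho_t^2=\{a([t],Y,\theta_n)-a(t,X,\theta_n)\}+\{a(t,X,\theta_n)-a^0_t-N^{-1/2}h\cdot\dot a_{s_j}\}.$$
By (A1), (A2), (3.4) and (3.5), its norm is at most
$$C\big\{N^{-\beta(1-\alpha-3\epsilon)}+N^{\epsilon-2}+N^{-1/2}(N^{-\epsilon_0/2}+N^{-5\epsilon})\big\}\le N^{-1/2-3\epsilon}.$$
Since $\rho_t^2\ge\kappa I$, the first case in the definition of $\rho'_t$ applies, and
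$$|\rho_t'-\rho_t|\le\kappa^{-1/2}N^{-1/2-3\epsilon}\le\eta.$$
Thus no truncation occurs on $\Omega_n$. On that event, for $t\in I_j$,
$$dY=b([t],Y,\theta_n)dt+C_j'dB'+\rho_t'(dW+w\,dt),\tag{3.7}$$
where
$$w_t=(\rho_t')^{-1}\{b(t,X,\theta_0)-b([t],Y,\theta_n)-v_t\}.$$
On $\Omega_n$ we have $\int|w|^2\le CN^\epsilon(N^{-\epsilon_0}+\int|v|^2)$, and (3.1) gives $\tilde E\int|v|^2\le CN^{-4\epsilon}\log N$. So $\int|w|^2\to0$ in $\tilde P$-probability.

By (G), there is a measure $Q$ at total variation distance $o(1)$ from $\tilde P$, and a $Q$-Brownian motion $\tilde W$ for $(\mathcal G_t)$ which equals $W+\int w\,dt$ with probability tending to one.

**Step 3: identification of the law.** The density of $Q$ with respect to $P$ on $\mathcal G_{s_j}$ is $\Lambda_{n,j}$ times an $\mathcal F_{s_j}$-measurable factor. So $(*)$ describes the conditional law of $B'$ on $I_j$ under $Q$. This part of $B'$ is $\mathcal G_{s_j}$-measurable, whereas the later increments of $\tilde W$ are independent of $\mathcal G_{s_j}$. Consequently, under $Q$, the increments of $(B',\tilde W)$ on $I_j$ form a $2d$-dimensional Brownian motion independent of $\mathcal F_{s_j}$.

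Define $Y^*$ recursively, with $Y_0^*=0$. On a step of $\pi$ inside $I_j$, put $a^*=a([t],Y^*,\theta_n)$ and
$$dY^*=b([t],Y^*,\theta_n)dt+\begin{cases}C_j'dB'+(a^*-A_j')^{1/2}d\tilde W&\text{if }a^*-A_j'\ge\kappa I/2,\\(a^*)^{1/2}d\tilde W&\text{otherwise.}\end{cases}$$
In both cases, the martingale part on this step is conditionally a Brownian motion with covariance $a^*$. Hence $Y^*$ has the law of $X^{\theta_n,\pi}$ under $Q$. By (3.7), $Y=Y^*$ with probability tending to one.

Finally, $\operatorname{dist}(e_i,U)\le N^{-K-1}$. So (3.2) and (3.6) give
$$\tilde E|F_{V_n}(Y)-F_{V_n}(X)|\le CN^{-K-1}=o(\tau).$$
This proves the first assertion. The second follows from Lemma 3.2(c), since $\|Y^*-X\|_\alpha\to0$ in probability. ∎

### 3.4 Proof of Theorem 2.1

We first record some estimates. For a symmetric operator $\Phi$ of finite rank, with kernel $\Phi(t,s)$, let
$$J(\Phi)=\int_0^1\Big(\int_0^t\Phi(t,s)dM_s\Big)\cdot dM_t.$$
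We use this when $\Phi$ is deterministic, or block diagonal with an $\mathcal F_{s_j}$-measurable block on $I_j$. If $\Phi$ has range in $U$, write $\Phi(t,s)=g_t^\top\hat\Phi g_s$. Itô's formula and isometry give
$$2J(\Phi)=F_U(M)^\top\hat\Phi F_U(M)-\int_0^1\operatorname{tr}(g_t^\top\hat\Phi g_ta^0_t)dt,\qquad EJ(\Phi)^2\le L^2E\|\Phi\|_{\rm HS}^2.\tag{3.8}$$
If the inner and outer integrators are martingales with bracket densities at most $c_1I$ and $c_2I$, the same bound holds with $c_1c_2$ in place of $L^2$.

The formula $T_U(a)=\Pi_U(\Pi_Ua\Pi_U+1-\Pi_U)^{-1}\Pi_U$ shows that, for bounded arguments with $a,a'$ uniformly positive definite, $\|\Phi_U(a,c)\|_{\rm op}\le C$ and
$$\|\Phi_U(a,c)-\Phi_{U'}(a',c')\|_{\rm HS}\le C\big\{\|\Pi_U-\Pi_{U'}\|_{\rm HS}+\sqrt{\dim U}\,(\|a-a'\|_\infty+\|c-c'\|_\infty)\big\}.\tag{3.9}$$
This also controls $\mathcal I_U(a;c,c')=\frac12\operatorname{tr}(\Phi_U(a,c)\,a\,\Phi_U(a,c')\,a)$. For our space $U$,
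$$\|\Pi_U-\Pi_{V_n}\|_{\rm HS}^2=p-N+2\sum_i\operatorname{dist}(e_i,U)^2=o(N).\tag{3.10}$$
Let a bar denote freezing on blocks, so that $\bar c_t=c_{s_j}$ for $t\in I_j$. It follows that, for continuous $a,c,c'$,
$$\mathcal I_{V_n}(a;c,c')=\mathcal I_U(\bar a;\bar c,\bar c')+o(N)=\sum_j\mathcal I_{U_j}(a_{s_j};c_{s_j},c'_{s_j})+o(N).\tag{3.11}$$

**Step 1: expansion.** Define
$$S_n^i=N^{-1/2}J\big(\Phi_U(\overline{a^0},\overline{\dot a^i})\big),\qquad 1\le i\le k.$$
This sequence is bounded in $L^2$. Let $z_j=\Sigma_j^{-1/2}\xi_j$. Then
$$\log\Lambda_{n,j}=-\tfrac12\log\det(I+R_j)+\tfrac12z_j^\top\{R_j-R_j^2(I+R_j)^{-1}\}z_j.$$
The centered quadratic forms in $R_j^2(I+R_j)^{-1}$ are martingale differences with total variance $O(1/N)$. Therefore
$$\log\Lambda_n(h)=\tfrac12\sum_j(z_j^\top R_jz_j-\operatorname{tr}R_j)-\tfrac14\sum_j\operatorname{tr}R_j^2+o_P(1).$$
By (3.9), (3.11) and (B2), the second term tends to $-\frac12h^\top\Gamma h$.

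The first term is $h\cdot S_n$ with two replacements: $\overline{a^0}$ by $\overline{a^0}-2\kappa I$, and $M$ by the martingale equal to $\int C_jdB$ on each block. By (3.5), on $\Omega^0_n$ the two martingales differ by $\int\rho\,1_{\{|\rho|^2\le3\kappa\}}dW$. By (3.8) and (3.9), the replacements cost $O_P(\sqrt\kappa)$. This proves the expansion in (2.2).

**Step 2: the limit law.** Let $(S,X)$ be a subsequential limit in law of $(S_n,X)$. The matrix $\Gamma$ is a continuous function of $X$, and $\Lambda_n(h)$ is uniformly integrable. For bounded continuous $\varphi$, Proposition 3.1 therefore gives
$$E\big[e^{h\cdot S-h^\top\Gamma h/2}\varphi(X)\big]=\lim_n\tilde E\varphi(X)=E\varphi(X).$$
So $E[e^{h\cdot S}\mid X]=e^{h^\top\Gamma h/2}$ for every $h$. Hence $S$ is conditionally $N(0,\Gamma)$, and (2.2) follows.

**Step 3: removal of the auxiliary noise.** By (3.8), $S_n=\mathsf s_n(F_U(X),X)$ for an explicit function $\mathsf s_n$. Assumption (A1) gives, for $|y|,|y'|\le N$,
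$$|\mathsf s_n(y,x)-\mathsf s_n(y',x')|\le CN^2(|y-y'|+\|x-x'\|_\alpha^{\epsilon_0}).$$
Also, $\Gamma$ is a uniformly continuous function of $X$, and $|F_U(X)|=O_P(\sqrt N)$.

Choose a polynomially fine grid such that the linear interpolation $X^\sharp$ of $X$ satisfies $\|X-X^\sharp\|_\alpha=o_P(N^{-3/\epsilon_0})$. Let $V'$ be spanned by $V_n$, $U$ and the step functions of this grid. Then $\dim V'\le N^{K'}$ for large $n$, where $K'$ does not depend on $K$. Extend the basis of $V_n$ to $V'$, and put $F'=F_{V'}(X)$.

Both $F_U(X)$ and $X^\sharp$ are linear functions of $F'$ with norm at most one. Now fix $K$ so large that $N^{K'}\tau^c\to0$, with $c$ from Lemma 3.2(b), and $N^{K'}\tau=o(N^{-3/\epsilon_0})$. By Step 1, there are nonnegative functions $\chi_n$ with
$$\Lambda_n(h)-\chi_n(F')\overset P\to0,\qquad\Lambda_n(h)-\chi_n(F'+\tau\zeta)\overset P\to0.$$
Let $\zeta_1$ consist of the first $N$ coordinates of $\zeta$. Truncating at a level $R$, we obtain, uniformly in $A$,
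$$\big|E[\Lambda_n(h)\{1_A(F_n+\tau\zeta_1)-1_A(F_n)\}]\big|\le2E(\Lambda_n(h)-R)_++R\,d_0(F',F'+\tau\zeta)+o(1).$$
By Lemma 3.2(b), the right side vanishes as $n\to\infty$ and then $R\to\infty$. The same lemma removes the noise from $P_{\theta_n,n}$. Proposition 3.1 now gives (2.3).

Under (P), the family $\{\Lambda_n(h)\cdot P\}_h$ is LAMN by (2.2). The minimax theorem for LAMN families ([17]; [23, Section 6.6]) gives (2.4) for every estimator in that family, with the supremum taken over finite sets of $h$. By (2.3), the risks of estimators based on $F_n$ differ by $o(1)$ between the two models. ∎

## A Proof of Theorem 2.2

Put $\Lambda_n=\Lambda_n(h)$ and $L_n=E[\Lambda_n\mid F_n]$. By (2.3), the likelihood ratio of the data differs from $L_n$ by $o(1)$ in $L^1$.

Suppose that $S_n$ and $\Gamma$ are observable, with approximating statistics $\hat S_n$ and $\hat\Gamma_n$. Then $\Lambda_n$ is observable. Uniform integrability gives $L_n-\Lambda_n\to0$ in $L^1$, and (2.2) gives the LAMN property.

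Conversely, suppose that the LAMN property holds with information $\Gamma$. Then $L_n$ and $\Lambda_n$ have the same limit law. Hence
$$E\frac{(\sqrt{\Lambda_n}-\sqrt{L_n})^2}{2\sqrt{L_n}}=E\sqrt{L_n}-E\sqrt{\Lambda_n}\to0.\tag{A.1}$$
Thus $\Lambda_n(h)$ is observable for every $h$. Finitely many values of $h$ in (2.2) then recover $S_n$ and $\Gamma$.

Now assume (C1) and (C2). We use two elementary facts. By a diagonal argument, a sequence which can be approximated arbitrarily well in probability by observable sequences is observable. A Borel function of a fixed observable variable is observable, because it can be approximated in probability by continuous functions. In particular, $\Gamma$ is observable.

Let $a>0$ and $c$ be deterministic and continuous, and put $\Phi=\Phi_{V_n}(a,c)$. We claim that $N^{-1/2}J(\Phi)$ is observable. Apply (3.8) with $V_n$ in place of $U$. Since $|g_t^\top\hat\Phi g_t|\le CN\ell_n(t)$, the trace term is covered by (C2).

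In the quadratic term we may replace $F_{V_n}(M)$ by $F_n$. Indeed, their difference is the coordinate vector $u_n$ of $\Pi_{V_n}b(\cdot,X,\theta_0)$, which is bounded. It suffices to show that
$$u_n^\top\hat\Phi F_{V_n}(M)=o_P(\sqrt N).$$
For a deterministic drift the left side is $O_P(1)$, and hence also for a drift taking finitely many values in $\mathcal H$. The general case follows by approximation in $\mathcal H$, since $|F_{V_n}(M)|=O_P(\sqrt N)$. This proves the claim.

Fix $i$. Round the values of $(a^0,\dot a^i)$ on a fixed grid, delay them by one grid step, and interpolate linearly. This produces an adapted continuous process $(a^*,c^*)$ with finitely many possible paths. It is a Borel function of $(a^0,\dot a)$, and it is arbitrarily close to $(a^0,\dot a^i)$ in mean square for the supremum norm. By (3.8) and (3.9),
$$N^{-1/2}J\big(\Phi_U(\overline{a^*},\overline{c^*})\big)$$
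is arbitrarily close to $S_n^i$ in $L^2$, uniformly in $n$. On each event $\{(a^*,c^*)=(a,c)\}$, this variable equals $N^{-1/2}J(\Phi_{V_n}(a,c))+o_P(1)$, by (3.8)–(3.10). The indicators of these finitely many events are observable. Hence $S_n^i$ is observable. ∎

## B Delay equations and partial observation models

### B.1 Proof of Theorem 2.3

We check (C1) and (C2). Let $\hat X_t=\int_0^t\sum_i(F_n)_ie_i(s)ds$, which is a statistic. For $y\in\mathbb R^d$,
$$y\cdot(X_t-\hat X_t)=\int_0^1(1-\Pi_{V_n})(y1_{[0,t]})\cdot dX.$$
Replace the jump of the indicator by a ramp of width $1/N$. Then (D2) gives $\operatorname{dist}(y1_{[0,t]},V_n)\le N^{-1/2+o(1)}|y|$. So the increments of $X-\hat X$ have $L^q$ norm at most $C_q\min(|t-s|,N^{-1+o(1)})^{1/2}$. Kolmogorov's criterion yields
$$\|X-\hat X\|_\alpha\overset P\to0,\qquad\|X-\hat X\|_\infty=O_P(N^{-1/2+\epsilon})\quad\text{for every }\epsilon>0.\tag{B.1}$$
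This proves (C1).

Given $\psi_n$ as in (C2), define a linear form and a vector measure $m_x$ by
$$\mathcal L_x(y)=\int_0^1\!\!\int_{[0,t]}\operatorname{tr}\{\psi_n(t)\nabla a(t,u,x)y_{t-u}\}\,\nu(du)\,dt=\int_0^1y_s\cdot m_x(ds).$$
By (D1) and (B.1),
$$\int_0^1\operatorname{tr}\big(\psi_n(t)\{a^0_t-a(t,\hat X,\theta_0)\}\big)dt=\mathcal L_X(X-\hat X)+o_P(N^{-1/2}).$$
It remains to prove that $\mathcal L_X(X-\hat X)=o_P(N^{-1/2})$.

Fix a deterministic $x$ and put $f_x(s)=m_x([s,1])$. Then
$$\mathcal L_x(X-\hat X)=\int(1-\Pi_{V_n})f_x\cdot dX.$$
By (D2), $|m_x|(J)\le N^{-1+o(1)}$ for intervals $J$ of length $1/N$. The linear interpolation of $f_x$ at mesh $1/N$ therefore has error $N^{-1+o(1)}$ and slope $N^{o(1)}$, and it vanishes at $1$. Hence $\operatorname{dist}(f_x,V_n)\le N^{-1+o(1)}$. The exponential martingale inequality gives, uniformly in $x$,
$$P\big(|\mathcal L_x(X-\hat X)|>N^{-1+o(1)}(1+z)\big)\le2e^{-z^2/2},\qquad z>0.$$

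A ball in $\mathcal X$ has a net of radius $N^{-\alpha/4}$ in the supremum norm with at most $\exp(CN^{1/4})$ elements, by the usual entropy bound for Hölder classes. The maximum of $|\mathcal L_x(X-\hat X)|$ over this net is $O_P(N^{-7/8+o(1)})$. When $X$ lies in the ball, replacing it by a nearest net point changes $\mathcal L_X(X-\hat X)$ by at most $CN^{-\alpha\epsilon_0/4}\|X-\hat X\|_\infty$. Both quantities are $o_P(N^{-1/2})$. Letting the radius of the ball grow proves (C2). ∎

### B.2 Proof of the assertions in Example 2.1

The space $V_n$ is spanned by the functions $y_i(t_i-\cdot)_+^{r_i}$. On an interval $J$, those with $t_i\notin J$ are polynomials of degree at most $R$. So the restriction of $V_n$ to $J$ has dimension at most
$$\#\{i:t_i\in J\}+d(R+1).$$
Taking about $\sqrt N$ equal blocks proves (B1). The same dimension bounds $N\int_J\ell_n=\|1_J\Pi_{V_n}\|_{\rm HS}^2$, which gives the first part of (D2).

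Suppose that $y\cdot X^{(r)}$ is observed with gaps at most $\delta$. Then $V_n$ contains $y$ times each B-spline of degree $r$ with knots at the observation times, completed by auxiliary knots to the left of $0$. These splines are nonnegative, have supports of length $O(\delta)$, and sum to one outside an $O(\delta)$-neighborhood of $1$.

For scalar $f$ with $f(1)=0$, multiply each spline by a value of $f$ on its support and sum. The error at $t$ is at most $\int_{|s-t|\le C\delta}|f'|$, so its $L^2$ norm is at most $C\delta\|f'\|$. This gives the second part of (D2). ∎

### B.3 Proof of Corollary 2.1

The observed functionals are linearly independent, as one sees by working backward from the last cell. So $N=n\sum_r\operatorname{rank}Q_r$. The rows of the $Q_r$ contain a basis of $\mathbb R^d$, and Example 2.1 gives (B1) and (D2).

To compute the limit in (B2), use (3.11) with blocks of about $\sqrt n$ cells. It suffices to consider constant $a,c,c'$ on a block of $l$ cells, rescaled to $[0,l]$. Put
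$$p_r(s)=l^{-1}\sum_{\omega\in(2\pi/l)\mathbb Z\setminus\{0\}}(\mathrm i\omega)^{-r-1}e^{\mathrm i\omega s}.$$
On $(-l,l)$, this function equals $s_+^r/r!$ plus a polynomial of degree $r+1$. Thus the span of the functions $p_r(i-\cdot)Q_r^\top y$, $1\le i\le l$, agrees with the block space up to a bounded number of dimensions. By (3.9), the two informations differ by $O(\sqrt l)$.

For these periodic functions the Gram matrices are block circulant, with symbol $f_a(\lambda)$ at the nonzero frequencies. This symbol is invertible. Indeed, if $\sum_r(\mathrm i\omega)^{-r-1}y_r^*Q_r$ vanishes at infinitely many $\omega$, then every $y_r$ is zero. The information of the block is therefore
$$\frac12\sum_{j=1}^{l-1}\operatorname{tr}(f_a^{-1}f_cf_a^{-1}f_{c'})(2\pi j/l)+O(\sqrt l).$$
The summand is continuous on $(0,2\pi)$. It is bounded, because $-Cf_a\le f_c\le Cf_a$, and locally Lipschitz in $(a,c,c')$ uniformly in $\lambda$. The Riemann sums thus converge locally uniformly in $(a,c,c')$. This proves (B2) with $N\Gamma/n$ equal to (2.5), and Theorem 2.3 applies. ∎

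## C Stochastic Volterra models

We prove Theorem 2.4. Put $\mathcal K(t)=t^{H-1/2}$ for $t>0$ and $\mathcal K(t)=0$ otherwise. Let $t_i=i/n$.

### C.1 Reduction to the general model

Let $dX=b(Z,\theta)dt+a(Z,\theta)^{1/2}dW$ with $X_0=0$. Choose $\alpha\in(0,1/2)$ with $\alpha>1/2-H$. Integration by parts gives
$$Z_t=z_0+\mathcal K(t)X_t+\int_0^t\mathcal K'(t-s)(X_s-X_t)ds.$$
The map $X\mapsto Z-z_0$ is a fractional integral or derivative of order less than $\alpha$ in the latter case. It is bounded from $\mathcal X$ into a Hölder space of positive order [26, §§3, 13]. So (E) implies (A1) and (A2), with $\beta=1$.

The observation space is $V_n=V_n^0\otimes\mathbb R^d$, where $V^0_n$ is spanned by the functions $\mathcal K(t_i-\cdot)$. Thus $N=dn$.

**Lemma C.1.** *Let $K>0$ and let $J$ be an interval with endpoints on the grid. There is a space $U_J\subset L^2(J)$ of dimension $n|J|+O(\log^2n)$ such that $\operatorname{dist}(f1_J,U_J)\le n^{-K}\|f\|$ for all $f\in V_n^0$ and large $n$.*

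*Proof.* Write $f=\sum_ic_i\mathcal K(t_i-\cdot)$. Let $\chi_i$ be a smooth bump on the scale $1/n$, supported in $(t_{i-1},t_{i+1})$, with $\chi_i(t_i)=1$. Fix an integer $r>H+1/2$. Let $\phi_i$ be the fractional integral of order $r-H-1/2$ of the $r$th derivative of $\chi_i$.

Then $\mathcal K*\phi_i$ is a fixed nonzero multiple of $\chi_i$, and $\|\phi_i\|\le Cn^r$. Pairing $f$ with $\phi_i$ gives $|c_i|\le Cn^r\|f\|$. It therefore suffices to approximate each kernel within an arbitrary negative power of $n$.

Let $J=(s,s']$. Include in $U_J$ the $n|J|$ kernels with $t_i\in J$, which are linearly independent on $J$. Those with $t_i\le s$ vanish on $J$.

For the others, divide $J$ into $O(\log n)$ intervals, each no longer than its distance from $s'+1/n$. On each interval, the Taylor series of $\mathcal K(t_i-\cdot)$ at the midpoint converges geometrically, uniformly in $t_i\ge s'+1/n$. Piecewise polynomials of degree $O(\log n)$ give the required accuracy. ∎

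Taking about $\sqrt n$ blocks proves (B1). For constant matrices, the information of $U_J\otimes\mathbb R^d$ is $\frac12\dim U_J\operatorname{tr}(a^{-1}ca^{-1}c')$. Hence (3.11) gives (B2), with $N\Gamma/n$ equal to (2.6).

Applying the lemma to single cells, we obtain
$$w_n:=\max_i\int_{t_i}^{t_{i+1}}\ell_n\le Cn^{-1}\log^2n.\tag{C.1}$$
Assumption (C1) holds because $Z$ is continuous and is observed on the grid.

### C.2 Verification of (C2)

We omit $\theta_0$. Let $(\mathcal F_t)$ be the filtration of the driving Brownian motion; the solution is strong under (E). Put
$$\xi_i=\int_{t_i}^{t_{i+1}}\operatorname{tr}\big(\psi_n(t)\{a(Z_t)-a(Z_{t_i})\}\big)dt.$$
It suffices to prove $\sum_i\xi_i=o_P(n^{-1/2})$. If $H>1/2$, this follows from (C.1) and the bound $\|Z_t-Z_s\|_{L^2}\le C|t-s|^{H'}$, valid for some $H'>1/2$. Assume henceforth that $H\le1/2$, so that $\|\xi_i\|_{L^2}\le Cw_nn^{-H}$.

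**Lemma C.2.** *For $0\le s<t\le t'\le1$ with $t'-t\le t-s$,*
$$\|E[a(Z_{t'})-a(Z_t)\mid\mathcal F_s]\|_{L^2}\le C(t'-t)(t-s)^{H-1}.$$

*Proof.* Put $\mu=(t'-s)/(t-s)\in[1,2]$ and $\mathsf g(r)=z_0+\int_0^s\mathcal K(s+r-u)dX_u$. For $r\le t-s$, the process $Z^\mu_r=Z_{s+\mu r}$ solves
$$Z^\mu_r=\mathsf g(\mu r)+\int_0^r\mathcal K(r-u)\{\mu^{H+1/2}b(Z^\mu_u)du+\mu^H\sigma(Z^\mu_u)dW^\mu_u\},$$
where $W^\mu_u=\mu^{-1/2}(W_{s+\mu u}-W_s)$. Let $\tilde Z$ solve the same equation driven by $W^1$. Given $\mathcal F_s$, it has the same law as $Z^\mu$. Moreover,
$$\|\mathsf g(\mu r)-\mathsf g(r)\|_{L^2}^2\le C(\mu-1)^2r^2\int_0^\infty\mathcal K'(r+u)^2du\le C(\mu-1)^2r^{2H}.$$
The factors $\mu^H$ and $\mu^{H+1/2}$ contribute an error of the same order. Gronwall's inequality for the integrable kernel $\mathcal K^2$ gives
$$\|\tilde Z_{t-s}-Z_t\|_{L^2}\le C(\mu-1)(t-s)^H.$$
Since $a$ is Lipschitz, the lemma follows. ∎

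We finish with a dyadic martingale decomposition, as in the stochastic sewing lemma [21]. Write $E_j=E[\,\cdot\mid\mathcal F_{t_{j\vee0}}]$. Lemma C.2 gives
$$\|E_{i-l}\xi_i\|_{L^2}\le Cw_nn^{-H}l^{H-1}\qquad(1\le l\le i).$$
Decompose
$$\xi_i=E\xi_i+(\xi_i-E_{i-1}\xi_i)+\sum_{l=1,2,4,\dots}(E_{i-l}\xi_i-E_{i-2l}\xi_i).$$
For fixed $l$, the terms in the last sum vanish when $i\le l$. They are orthogonal when their indices $i$ differ by at least $l$. Their sum over $i$ therefore has $L^2$ norm at most
$$C\sqrt{nl}\,w_nn^{-H}l^{H-1}\le Cw_nn^{1/2-H}.$$
The terms $\xi_i-E_{i-1}\xi_i$ obey the same bound, and $\sum_i|E\xi_i|\le Cw_n$. By (C.1),
$$\Big\|\sum_i\xi_i\Big\|_{L^2}\le Cw_n(1+n^{1/2-H}\log n)=o(n^{-1/2}).$$
This proves (C2), and Theorem 2.4 follows from Theorem 2.2. ∎

## D Counterexamples

### D.1 Proof of Theorem 2.5

Let $d=k=1$, $\Theta=(1/2,2)$, $\theta_0=1$ and $b=0$. Define
$$\mathsf v_j(x)=\sqrt{\pi/2}\;2^{(1-j)/2}\sum_{i=1}^{2^j}\big|x_{i2^{-j-1}}-x_{(i-1)2^{-j-1}}\big|,$$
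$$\chi_j(x)=\min\{1,\;j^{-1}2^{j/2}(\mathsf v_j(x)-1)_+\}.$$
The function $\chi_j$ depends only on the path on $[0,1/2]$. Its Lipschitz constant for $\|\cdot\|_\alpha$ is at most $C2^{j(1-\alpha)}$.

Choose functions $0\le\phi_j\le1$ with disjoint supports in $(1/2,1)$ and Lipschitz constants $O(j^2)$, such that $\phi_j=1$ on an interval $J_j$ of length at least $c/j^2$. Put $c_j=2^{-j\varpi}$ and
$$a(t,x,\theta)=\theta+\sum_{j\ge1}c_j\phi_j(t)\chi_j(x).$$
At each time at most one term is nonzero, and
$$c_j|\chi_j(x)-\chi_j(x')|\le c_j\big(C2^{j(1-\alpha)}\|x-x'\|_\alpha\big)^\beta\le C\|x-x'\|_\alpha^\beta.$$
Since $c_jj^2$ is bounded, $a$ is Lipschitz in time. So (A1) and the inequality in (A2) hold.

On $[0,1/2]$ we have $X=\sqrt\theta\,W$. Hence $\mathsf v_j(X)$ has mean $\sqrt\theta$ and standard deviation $O(2^{-j/2})$. Let $j=j_n\ge6$ be minimal with $j^22^{-j/2}\le n^{-q}$. Then $\chi_j(X)\to0$ in probability under $\theta=1$. Under $\theta=1+n^{-q}$, we have $\chi_j(X)=1$ with probability tending to one.

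The average of $n(X_{i/n}-X_{(i-1)/n})^2$ over the cells contained in $J_j$ equals
$$\theta+c_j\chi_j(X)+O_P(jn^{-1/2}).$$
Here $c_j=n^{-2q\varpi+o(1)}$, which is much larger than $jn^{-1/2}$ because $2q\varpi<1/2$. Comparing the average with $1+c_j/2$ therefore separates the two laws. For $q=1/2$, this contradicts the contiguity implied by Theorem 2.1. ∎

### D.2 Proof of the assertion in Example 2.2

Let $Y=X_{1/2}$. The joint density $p_\theta(F_n,y)$ of $(F_n,Y)$ is a product of $n+1$ Gaussian densities. Let $a_i(y)$ be the average of $a$ over the $i$th cell at $\theta_0$ when $x_{1/2}=y$. Direct expansion shows that $(F_n,Y)$ is LAMN, with information $\Gamma=\frac12\int_0^1(a^0_t)^{-2}dt$ and score $S_n'(F_n,Y)$, where
$$S_n'(F_n,y)=\frac1{\sqrt n}\sum_i\frac{n(X_{i/n}-X_{(i-1)/n})^2-a_i(y)}{2a_i(y)^2}.$$
The sum omits the cell containing $1/2$.

Suppose that $F_n$ alone were LAMN with information $\Gamma$. The argument (A.1), applied to the likelihood ratio of $(F_n,Y)$, would give statistics $\phi_n(F_n)$ with $S_n'(F_n,Y)-\phi_n(F_n)\to0$ in probability.

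Increasing $y$ by $n^{-1/2}$ changes each $a_i(y)$ by $O(n^{-1/2})$, and shifts the two normalized half-cell increments by $O(1)$. Thus $\log\{p_{\theta_0}(F_n,Y+n^{-1/2})/p_{\theta_0}(F_n,Y)\}$ is tight. The law of $(F_n,Y+n^{-1/2})$ is therefore contiguous to that of $(F_n,Y)$, and we would also have $S_n'(F_n,Y+n^{-1/2})-\phi_n(F_n)\to0$ in probability. But the law of large numbers gives
$$S_n'(F_n,Y+n^{-1/2})-S_n'(F_n,Y)\overset P\to-\frac{\cos Y}2\int_0^1\frac{(t-1/2)_+}{(a^0_t)^2}\,dt,$$
which is nonzero almost surely. This is a contradiction. ∎
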